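\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\EFF}{\mathrm{EFF}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cd}{c_{\mathrm{det}}}
\newcommand{\crand}{c_{\mathrm{rand}}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\ME}{\mathsf{E}}
\newcommand{\MJ}{\mathsf{J}}
\newcommand{\Swap}{\mathsf{Swap}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Ad Slotting With Cancellations:\\ Optimal Guarantees and the Limits of Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

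\begin{document}
\maketitle

\begin{abstract}
A publisher who sells ad slots ahead of time may cancel a reservation when a better offer arrives. The advertiser then loses an $\alpha$ fraction of his value. Constantin, Feldman, Muthukrishnan and P\'al gave a mechanism for this setting that is individually rational, never rewards underbidding, and makes honesty a best response for winners. For $\alpha<1$ it guarantees a $(1-\sqrt\alpha)^2$ fraction of the VCG revenue.

We keep these incentive properties and treat every $\alpha>0$ and every matroid. A deterministic mechanism obtains a $(\sqrt{1+\alpha}-\sqrt\alpha)^2$ fraction of both the optimal welfare and the VCG revenue, and both constants are optimal. A randomized mechanism attains the best welfare ratio of any online algorithm. A second randomized mechanism beats the deterministic optimum in welfare and revenue at once, for every $\alpha$, and is asymptotically optimal as $\alpha\to0$ and as $\alpha\to\infty$. We also rule out the two natural strengthenings. No mechanism with these incentives attains the optimal randomized ratio for welfare and revenue simultaneously, and no truthful mechanism has a positive welfare ratio.
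\end{abstract}

\section{Introduction}

Advertisers plan campaigns well before they run, and they want to know at once whether a slot is theirs. A publisher who answers at once risks selling cheaply just before demand rises. Cancellation reconciles the two sides: the publisher grants reservations as requests come in, and may later {\em bump} an advertiser and compensate him.

Constantin, Feldman, Muthukrishnan and P\'al~\cite{CFMP} posed this as a mechanism design problem in which a bumped bidder loses an $\alpha$ fraction of his private value. The algorithmic side has since been settled. Measure an allocation by its {\em effective efficiency}, the value of the winners minus the losses of the bumped bidders. When values are known, the best competitive ratios of deterministic~\cite{BHK} and randomized~\cite{AK} algorithms are
\[
\cd=\bigl(\sqrt{1+\alpha}-\sqrt\alpha\bigr)^2
\qquad\text{and}\qquad
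\crand=\frac{1}{1+\ln r_*},
\]
where $r_*>1$ solves $r_*=(1+\alpha)(1+\ln r_*)$. As $\alpha\to0$ these are about $1-2\sqrt\alpha$ and $1-\sqrt{2\alpha}$. As $\alpha\to\infty$ they are about $1/(4\alpha)$ and $1/\ln\alpha$.

For self-interested bidders, the best guarantees we know of are still those of~\cite{CFMP}. That mechanism needs $\alpha<1$, is shown to reach $\cd$ only for $\alpha<0.618$, and with its best parameter guarantees $(1-\sqrt\alpha)^2$ times the Vickrey--Clarke--Groves (VCG) revenue. We ask how much of the algorithmic optimum survives the incentive constraints. Our contributions are as follows.

\medskip\noindent
{\bf (i)} We settle the deterministic case. For every $\alpha>0$, a mechanism $\MD$ with the incentive properties of~\cite{CFMP} has ratio $\cd$ for both effective efficiency and revenue. Neither ratio can be improved (Theorem~\ref{thm:det}).

\medskip\noindent
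{\bf (ii)} We give two randomized mechanisms with the same incentive properties, now in expectation over the seller's coins.
\begin{itemize}
\item Mechanism $\ME$ has efficiency ratio exactly $\crand$ for every $\alpha$. For $\alpha\le2.5$ it also earns a constant fraction of the VCG revenue (Theorem~\ref{thm:eff}).
\item Mechanism $\MJ$ has a joint ratio $c$ for efficiency and revenue with $c>\cd$ and $c\ge\crand-\alpha$ for every $\alpha$, and $c/\crand\to1$ as $\alpha\to\infty$ (Theorem~\ref{thm:joint}).
\end{itemize}
For $\MD$ and $\MJ$, the efficiency guarantee holds without loss for the bidders' {\em true} values in every equilibrium without underbidding, even when speculators take part (Theorem~\ref{thm:spec}).

\medskip\noindent
{\bf (iii)} We show that two stronger statements are false for every $\alpha>0$, already with one slot.
\begin{itemize}
\item No individually rational mechanism that deters underbidding has ratio $\crand$ for both efficiency and revenue, or even comes arbitrarily close (Theorem~\ref{thm:gap}).
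\item No truthful mechanism, deterministic or randomized, has a positive efficiency ratio (Theorem~\ref{thm:truth}). The existence of truthful competitive mechanisms was left open in~\cite[Section~4]{CFMP}.
\end{itemize}

Table~\ref{tab} compares the constants. We do not determine the best joint ratio of randomized mechanisms exactly. It lies strictly between $\cd$ and $\crand$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$\alpha$ & 0.1 & 0.25 & 0.5 & 1 & 10\\ \hline
Revenue in~\cite{CFMP} & .467 & .250 & .085 & -- & --\\
$\MD$: efficiency and revenue ($\cd$) & .536 & .381 & .267 & .171 & .023\\
$\MJ$: efficiency and revenue & .601 & .436 & .318 & .198 & .118\\
$\ME$: efficiency ($\crand$) & .665 & .548 & .456 & .373 & .199
\end{tabular}
\caption{Guaranteed ratios, rounded down.}
\label{tab}
\end{table}

\section{Related Work}

The model, the incentive properties and the revenue benchmark come from Constantin et al.~\cite{CFMP}. Their allocation rule builds on McGregor's matching algorithm~\cite{McGregor}. Mechanism $\MD$ keeps that rule and changes only the prices: it drops a discount that turns out to be unnecessary.

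Babaioff, Hartline and Kleinberg~\cite{BHK} independently studied the algorithmic question as the {\em buyback problem}. We use their theorem that no deterministic algorithm for one slot has effective efficiency ratio above $\cd$.

Ashwinkumar and Kleinberg~\cite{AK} attain $\crand$ on all matroids by rounding bids to a random grid and filtering them at random. We use their theorem that no randomized algorithm for one slot does better against an oblivious adversary. They treat bidders as non-strategic. Mechanism $\ME$ uses their allocation rule. That rule is not monotone for fixed coins, and our contribution there is to show that it is monotone enough in expectation to be priced. Mechanism $\MJ$ weakens their filter and adds a new closing step. The slowly rising bids in our proof of Theorem~\ref{thm:gap} also appear in their lower bound.

Later algorithmic work covers matroid intersections~\cite{Ash}, edge-weighted matching~\cite{EFN} and known distributions~\cite{ENNV}. Without cancellations, Lavi and Nisan~\cite{LN} obtain truthful online auctions whose ratio is logarithmic in the range of values. Our prices adapt Myerson's formula~\cite{Myerson}, and our equilibrium bound is a smoothness argument in the sense of~\cite{ST}.

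\section{Model and Mechanisms}

\subsection{Model Basics}

Bidders $1,\dots,n$ arrive in this order, and the seller does not know $n$. The feasible sets of bidders form a matroid without loops, whose restriction to the bidders seen so far is known to the seller. In ad slotting, a set is feasible if its members can be matched to distinct slots from their choice sets.

Bidder $i$ has a private value $v_i\ge0$ and submits a sealed bid $w_i\ge0$. He is accepted or rejected immediately. An accepted bidder is {\em alive} until he is bumped, which may happen when a bid arrives or at the closing time $T$. The alive set must always be feasible. Accepted bidders who are never bumped are {\em survivors}. A bidder receives $v_i$ if he survives, $-\alpha v_i$ if he is bumped and $0$ if he is rejected. His utility is this amount minus his payment, which is settled at time $T$ and may be negative. Bidders are risk neutral, and bids do not depend on the seller's coins.

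Fix the bids of the others. The {\em net allocation} of $i$ at bid $b$ is
\[
\lambda_i(b)=\Pr[i\text{ survives}]-\alpha\Pr[i\text{ is bumped}].
\]
Let $U_i(b)$ be his expected utility when his value and his bid are both $b$. With value $v$ and bid $b$ he gets
\begin{equation}\label{eq:ut}
U_i(b)+(v-b)\lambda_i(b).
\end{equation}
The incentive properties are the following, for all bids of the others.
\begin{description}
\item[(I1)] Individual rationality: $U_i(v)\ge0$ for all $v$.
\item[(I2)] Bidding one's value is at least as good as any lower bid.
\item[(I3)] If $\lambda_i(v_i)>0$, then bidding $v_i$ is a best response.
\end{description}
In a deterministic mechanism $\lambda_i>0$ means that $i$ survives, so these are exactly the properties in~\cite[Theorem~1]{CFMP}.

Let $\REV[w]$ be the expected revenue, net of payments to bidders. The expected effective efficiency is
\begin{equation}\label{eq:eff}
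\EFF[w]=\sum_i w_i\lambda_i(w_i)=\REV[w]+\sum_iU_i(w_i).
\end{equation}
Let $O$ be a basis of maximum weight and $\OPT[w]$ its weight. The VCG revenue is $\VCG[w]=\sum_{i\in O}\pi_i$. Here $\pi_i\le w_i$ is the largest $g$ such that $i$ is spanned by the other bidders who bid at least $g$, or $0$ if there is no such $g$. With one slot, $\VCG[w]$ is the second highest bid.

\begin{definition}
A mechanism has {\em efficiency ratio} $c$ if always $\EFF[w]\ge c\,\OPT[w]$, and {\em revenue ratio} $c$ if always $\REV[w]\ge c\,\VCG[w]$. It is {\em $c$-robust} if, for all vectors $0\le v\le w$,
\[
\REV[w]+\sum_iU_i(v_i)\ \ge\ c\cdot\BM(v,w),\qquad \BM(v,w)=\max(\OPT[v],\VCG[w]),
\]
where $U_i$ is evaluated against the bids $w_{-i}$.
\end{definition}

Our mechanisms have $U_i(0)=0$. Taking $v=w$ and $v=0$ then shows that a $c$-robust mechanism has both ratios equal to at least $c$.

\subsection{Our Mechanisms}

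All three mechanisms are built from the allocation rule of~\cite{CFMP}, which has a parameter $r>1$.

\begin{quote}
$\Swap(r)$. Reject zero bids. Accept $i$ if he can be added to the alive set. Otherwise he closes a circuit. Let $j$ be the lowest bidder other than $i$ on this circuit, taking the latest in case of ties. If $w_i\ge rw_j$, accept $i$ and bump $j$. If not, reject $i$.
\end{quote}

We write $S$ and $R$ for the survivors and the bumped bidders of $\Swap$, and $w(R)=\sum_{i\in R}w_i$. The {\em survival weight} $s_i$ is the infimum of the bids with which $i$ survives $\Swap$.

\paragraph{Payments.} In each mechanism a rejected bidder pays nothing, a bumped bidder receives $\alpha w_i$, and a survivor pays
\begin{equation}\label{eq:price}
p_i=w_i-\frac{1}{\Pr[i\text{ survives}]}\int_0^{w_i}\lambda_i^+(b)\,db,\qquad \lambda_i^+=\max(\lambda_i,0).
\end{equation}

\paragraph{Mechanism $\MD$.} Run $\Swap(r)$ with $r=1+\alpha+\sqrt{\alpha(1+\alpha)}$. By Lemma~\ref{lem:mono} below, the price is $p_i=s_i$. In~\cite{CFMP} it is usually $(1-\alpha)s_i$.

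\paragraph{The simulation.} Fix $r>1$ and $K\in[1,r]$, and let $\phi(t)=\min(1,K/t)$. Draw $u$ uniformly from $[0,1]$. Let $\rd b$ be the largest point of the grid $\{r^{u+k}:k\in\mathbb Z\}$ that is at most $b$, with $\rd0=0$. For $b>0$, the point $\rd b$ has density $1/(g\ln r)$ at $g\in(b/r,b]$, so
\begin{equation}\label{eq:round}
\Ex\rd b=\frac{r-1}{r\ln r}\,b .
\end{equation}
Simulate $\Swap(r)$ on the rounded bids. When the simulation accepts $i$, really accept him with probability $\phi(w_i/\rd{w_i})$, using a fresh coin. If he was really accepted, bump him when the simulation does.

Let $x_i(b)$ be the probability that $i$, bidding $b$, is really accepted and survives the simulation. Let $y_i(b)$ be the probability that he is really accepted and the simulation bumps him.

\paragraph{Mechanism $\ME$.} Use the simulation with $r=r_*$ and $K=1$.

\paragraph{Mechanism $\MJ$.} Use the simulation, followed by a closing step. Put $\theta=\alpha K/(r-1)$, and fix a finite measure $\mu$ on $(1,r]$ that is {\em admissible}, meaning that
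\begin{equation}\label{eq:adm}
\int_1^z\bigl(\theta+\mu((t,r])\bigr)\frac{dt}{t}\ \le\ \int_1^z\phi(t)\frac{dt}{t}\qquad\text{for all }z\in[1,r].
\end{equation}
Let $\sigma_i^\rho(b)$ be the probability that $i$, bidding $b$, would survive $\Swap(\rho)$ on bids rounded to a random grid of ratio $\rho$. At time $T$ the seller knows all bids and can compute the {\em target}
\[
\ell_i(b)=\theta\,\sigma_i^r(b)+\int\frac{\ln\rho}{\ln r}\,\sigma_i^\rho(b)\,d\mu(\rho).
\]
She bumps each bidder who is still alive with probability $\bigl(1-\ell_i(w_i)/x_i(w_i)\bigr)/(1+\alpha)$. Lemma~\ref{lem:grid} shows that $\ell_i\le x_i$, so this is a probability. We choose $r$, $K$ and $\mu$ in Section~\ref{sec:rev}.

The closing step cancels reservations without reselling the slots. Its purpose is to make low bids less attractive, which raises the prices of high bidders. Because a bump is costly to the bidder, a probability of $1/(1+\alpha)$ already makes a reservation worthless in expectation.

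For $\ME$ put $\ell_i=x_i$. For $\MD$ let $\ell_i$ and $y_i$ be the indicators of surviving and of being bumped. Then in all three mechanisms
\begin{equation}\label{eq:lam}
\lambda_i=\ell_i-\alpha y_i,\qquad \lambda_i^+\le\ell_i .
\end{equation}

\section{Incentive Properties}

\begin{theorem}\label{thm:inc}
Mechanisms $\MD$, $\ME$ and $\MJ$ satisfy (I1)--(I3). Prices are nonnegative, and an honest bidder has nonnegative utility for every outcome of the coins.
\end{theorem}

The first lemma below reduces the theorem to monotonicity of $\lambda_i^+$. The other two prove monotonicity.

\begin{lemma}\label{lem:pay}
If $\lambda_i^+$ is nondecreasing, then the payments above give $U_i(b)=\int_0^b\lambda_i^+$ and all the properties in Theorem~\ref{thm:inc}.
\end{lemma}
\begin{proof}
We have $\int_0^b\lambda_i^+\le b\lambda_i^+(b)\le b\Pr[i\text{ survives}]$, so $0\le p_i\le w_i$. An honest bidder gets $0$ unless he survives, and the formula for $U_i$ follows from~\eqref{eq:price}. For $b<v$,
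\[
(v-b)\lambda_i(b)\le\int_b^v\lambda_i^+=U_i(v)-U_i(b),
\]
which is (I2) by~\eqref{eq:ut}. If $\lambda_i(v)>0$ and $b>v$, then $\lambda_i(b)=\lambda_i^+(b)$. Hence $(b-v)\lambda_i(b)\ge U_i(b)-U_i(v)$, which gives (I3).
\end{proof}

\begin{lemma}\label{lem:mono}
Raising the bid of a survivor of $\Swap(r)$ changes none of its decisions.
\end{lemma}
\begin{proof}
Suppose $j$ survives with bid $b$, and raise his bid. He is still accepted, and he bumps the same bidder, if any. Consider a later arrival $t$, and assume that the two runs agree so far. If $t$ closes no circuit, or if $j$ is not the candidate for bumping in the original run, the decision is unchanged. If $j$ is the candidate, then $w_t<rb$ because $j$ survives. In the new run all other members of the circuit still bid at least $b$, so $t$ is again rejected.
\end{proof}

\begin{lemma}\label{lem:grid}
For each $i$ there are thresholds $m_i\le\tau_i^r\le\tau_i^\rho$, for $1<\rho\le r$, that depend only on the other bids and have the following property. For $b>0$, let $z_\rho$ be the point of $[1,\rho]$ nearest to $b/\tau_i^\rho$, where $b/0=\infty$. Then
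\[
\sigma_i^\rho(b)=\frac{\ln z_\rho}{\ln\rho},\qquad x_i(b)=\frac1{\ln r}\int_1^{z_r}\phi(t)\frac{dt}{t}.
\]
Moreover, in $\ME$ and $\MJ$ we have $\ell_i\le x_i$, and $\lambda_i^+$ is nondecreasing.
\end{lemma}
\begin{proof}
On a grid of ratio $\rho$, one bid is at least $\rho$ times another exactly when it is strictly larger. So $\Swap(\rho)$ is the usual incremental greedy algorithm. It maintains the greedy basis of the positive bids for the order ``higher rounded bid first, then earlier arrival.'' A bidder $i$ with rounded bid $g$ is therefore accepted if and only if he is not spanned by $\{j<i:w_j\ge g\}$. He survives if and only if he is not spanned by
\[
\{j<i:w_j\ge g\}\ \cup\ \{j>i:w_j\ge\rho g\}.
\]
Let $m_i$ and $\tau_i^\rho$ be the largest real $g>0$ for which these two sets, respectively, span $i$, or $0$ if there is none. Then $i$ is accepted exactly when $g>m_i$ and survives exactly when $g>\tau_i^\rho$. The inequalities between the thresholds follow from inclusions between the sets. Integrating over $g$ gives both formulas.

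For $\MJ$ we have $z_\rho\le\min(z_r,\rho)$, and so
\[
\ell_i(b)\ln r\ \le\ \theta\ln z_r+\int\ln\min(z_r,\rho)\,d\mu(\rho)
=\int_1^{z_r}\bigl(\theta+\mu((t,r])\bigr)\frac{dt}{t}\ \le\ x_i(b)\ln r .
\]

In both mechanisms $\ell_i$ is nondecreasing. For $b\le\tau_i^r$ we have $\ell_i(b)=0$ and hence $\lambda_i(b)\le0$. For $b>\tau_i^r$,
\[
y_i(b)=\frac1{\ln r}\int_{\max(m_i,\,b/r)<g\le\tau_i^r}\phi(b/g)\frac{dg}{g}.
\]
Both the range and the integrand shrink as $b$ grows. So $\lambda_i=\ell_i-\alpha y_i$ is nondecreasing for $b>\tau_i^r$, and $\lambda_i^+$ is nondecreasing everywhere.
\end{proof}

\section{Efficiency}

Our first guarantee says that the incentive properties cost nothing in efficiency, even compared with randomized algorithms that know the values.

\begin{theorem}\label{thm:eff}
For every $\alpha>0$, mechanism $\ME$ has efficiency ratio $\crand$, which is the largest possible. If $\alpha\le2.5$, it also has revenue ratio $(\ln r_*-\alpha)/(r_*\ln r_*)>0$.
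\end{theorem}

We prepare two lemmas that also drive the next section. The first extends Lemmas~3 and~4 of~\cite{CFMP}. Its proof is in the Appendix.

\begin{lemma}\label{lem:swap}
Run $\Swap(r)$ on $w$. Let $0\le v\le w$ and $q=\sum_{j\in S}\max(s_j,v_j)$. Then
\[
w(R)\le\frac1{r-1}\sum_{j\in S}s_j\qquad\text{and}\qquad rq\ge\BM(v,w).
\]
If positive bids are restricted to a grid of ratio $r$, and $s_j$ is the infimum over grid bids, then the first inequality still holds and the second improves to $q\ge\BM(v,w)$.
\end{lemma}

Fix $0\le v\le w$ and define the linear functional
\[
\Pi_i[f]=w_if(w_i)-\int_{v_i}^{w_i}f(b)\,db .
\]
If $f$ is the indicator that $i$ survives $\Swap$, then by Lemma~\ref{lem:mono} $\Pi_i[f]$ equals $\max(s_i,v_i)$ for $i\in S$ and $0$ otherwise. From~\eqref{eq:eff}, \eqref{eq:lam} and Lemma~\ref{lem:pay},
\begin{equation}\label{eq:master}
\REV[w]+\sum_iU_i(v_i)=\sum_i\Bigl(w_i\lambda_i(w_i)-\int_{v_i}^{w_i}\lambda_i^+\Bigr)
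\ \ge\ \sum_i\Pi_i[\ell_i]-\alpha\sum_iw_iy_i(w_i).
\end{equation}

\begin{lemma}\label{lem:Q}
Let $Q_\rho=\sum_i\Pi_i[\sigma_i^\rho]$. Then
\[
Q_\rho\ge\frac{\rho-1}{\rho\ln\rho}\,\BM(v,w)
\qquad\text{and}\qquad
\sum_iw_iy_i(w_i)\le\frac{K}{r-1}\,Q_r .
\]
\end{lemma}
\begin{proof}
By linearity, $Q_\rho=\Ex\sum_{j\in S}\max(s_j,v_j)$, where $S$ and $s_j$ refer to the run on the random grid of ratio $\rho$. By Lemma~\ref{lem:swap}, this is at least $\Ex\,\BM(\rd v,\rd w)$. Rounding is monotone, so it preserves optimal bases and turns $\pi_i$ into $\rd{\pi_i}$. The first claim now follows from~\eqref{eq:round}.

For the second claim, $w_i\phi(w_i/\rd{w_i})\le K\rd{w_i}$. Hence the sum is at most $K\,\Ex\sum_{i\in R}\rd{w_i}$. By Lemma~\ref{lem:swap}, this is at most $\frac K{r-1}\Ex\sum_{j\in S}s_j\le\frac{K}{r-1}Q_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $r=r_*$. The efficiency calculation is that of~\cite{AK}. Since $K=1$, we have $w_i\phi(w_i/\rd{w_i})=\rd{w_i}$. Lemma~\ref{lem:swap}, with values equal to the rounded bids, gives
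\[
\EFF[w]=\Ex\Bigl[\sum_{i\in S}\rd{w_i}-\alpha\sum_{i\in R}\rd{w_i}\Bigr]
\ge\Bigl(1-\frac\alpha{r-1}\Bigr)\Ex\,\OPT[\rd w]=\frac{r-1-\alpha}{r\ln r}\,\OPT[w].
\]
The last fraction is $\crand$, because $r-1-\alpha=(1+\alpha)\ln r$. Optimality is the lower bound of~\cite{AK}.

For revenue take $v=0$, and let $z=z_r$ at $b=w_i$. Lemma~\ref{lem:grid} gives
\[
\Pi_i[x_i]=\frac{\tau_i^r\ln z}{\ln r},\qquad \Pi_i[\sigma_i^r]=\frac{\tau_i^r(z-1)}{\ln r}.
\]
By concavity, $\ln z\ge(z-1)\frac{\ln r}{r-1}$ on $[1,r]$. So~\eqref{eq:master} and Lemma~\ref{lem:Q} yield $\REV[w]\ge\frac{\ln r-\alpha}{r-1}Q_r$. The function $r/(1+\ln r)$ increases for $r>1$, so $\ln r_*>\alpha$ is equivalent to $e^\alpha<(1+\alpha)^2$. This holds for $0<\alpha\le2.5$. The first part of Lemma~\ref{lem:Q} completes the proof.
\end{proof}

\section{Revenue}\label{sec:rev}

We now obtain one constant for revenue and efficiency together.

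\begin{theorem}\label{thm:det}
For every $\alpha>0$, mechanism $\MD$ is $\cd$-robust. No deterministic mechanism satisfying (I1) has a larger efficiency ratio or a larger revenue ratio, even for one slot. For randomized mechanisms satisfying (I1), both ratios are at most $\crand$.
\end{theorem}
\begin{proof}
By~\eqref{eq:master} and Lemma~\ref{lem:swap},
\[
\REV[w]+\sum_iU_i(v_i)\ \ge\ q-\alpha w(R)\ \ge\ \frac1r\Bigl(1-\frac\alpha{r-1}\Bigr)\BM(v,w).
\]
Put $t=\sqrt{1+\alpha}+\sqrt\alpha$. Then $r=t\sqrt{1+\alpha}$ and $r-1=t\sqrt\alpha$, so the constant is $1/t^2=\cd$.

The upper bounds on efficiency are those of~\cite{BHK,AK}. Now take a mechanism for one slot with (I1) and revenue ratio $c$. Define an algorithm that passes two copies of each bid to the mechanism, and accepts the bid whenever the mechanism accepts a copy. The mechanism's survivor, if any, is a copy of the algorithm's survivor. Every bid bumped by the algorithm has a copy bumped by the mechanism. So the algorithm's effective efficiency is at least that of the mechanism. By~\eqref{eq:eff} and (I1), the latter is at least the mechanism's revenue. On the doubled input, the revenue is at least $c$ times the highest bid. Thus the upper bounds apply to $c$ as well.
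\end{proof}

\begin{theorem}\label{thm:joint}
For every $\alpha>0$ the parameters of $\MJ$ can be chosen so that it is $c$-robust, where
\[
c>\cd,\qquad c\ge\crand-\alpha,\qquad\text{and}\qquad c/\crand\to1\ \text{ as }\alpha\to\infty .
\]
\end{theorem}

The first term of the target $\ell_i$ pays for the bumps made by the simulation. The second term produces the guarantee.

\begin{lemma}\label{lem:mu}
For admissible $\mu$, mechanism $\MJ$ is $c$-robust with
$c=\frac1{\ln r}\int(1-1/\rho)\,d\mu(\rho)$. In particular, the following values of $c$ are attained:
\begin{align*}
\text{\rm(A)}\quad& \frac{r-\sqrt{1+2\alpha r}}{r\ln r}&&\text{for any $r$ with }\alpha\le1-1/r;\\
\text{\rm(B)}\quad& \frac{(1-1/K)^2}{\ln r},\quad r=1+\alpha K^2,&&\text{for any $K$ with }1<K\le r\text{ and }1+\ln(r/K)\le K.
\end{align*}
\end{lemma}
\begin{proof}
By~\eqref{eq:master} and Lemma~\ref{lem:Q},
\[
\REV[w]+\sum_iU_i(v_i)\ \ge\ \theta Q_r+\int\frac{\ln\rho}{\ln r}Q_\rho\,d\mu(\rho)-\frac{\alpha K}{r-1}Q_r\ \ge\ c\cdot\BM(v,w).
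\]

For (A), let $K=r/\sqrt{1+2\alpha r}$. The hypothesis gives $1\le K\le r$ and $\theta\le K/r=\phi(r)$. So we may define $\mu$ by $\mu((t,r])=\phi(t)-\theta$ for $1\le t<r$, and~\eqref{eq:adm} holds with equality. Then
\[
c\ln r=\int_1^r(\phi(t)-\theta)\frac{dt}{t^2}=1-\frac1{2K}-\frac{K(1+2\alpha r)}{2r^2}=1-\frac{\sqrt{1+2\alpha r}}{r}.
\]

For (B), we have $\theta=1/K$. Let $\mu$ be a mass of $1-1/K$ at $\rho=K$. Condition~\eqref{eq:adm} is an equality for $z\le K$. For $z=Kt$ with $1\le t\le r/K$, it reads $\ln t\le K(1-1/t)$. This holds because $\ln t\le(1+\ln t)(1-1/t)$ and $1+\ln t\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We give a choice for each of the three claims. The best of these choices satisfies all three.

Let $d=1/\cd$, so that $\alpha=(d-1)^2/(4d)$. If $d\le5$, then $\alpha\le1-1/d$ and we use (A) with $r=d$. The claim $c>1/d$ becomes
\[
(d-\ln d)^2-1-(d-1)^2/2>0 .
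\]
The left side vanishes at $d=1$, and its derivative $(1-1/d)(d-2\ln d)$ is positive for $d>1$.

If $d>5$, use (B) with $K=d$, so that $r=1+d(d-1)^2/4\ge K$. We claim that $\ln r<(d-1)^2/d$. At $d=5$ this says $\ln21<3.2$, which is true. For $d\ge5$ the left side has derivative at most $1/d+2/(d-1)\le0.7$, and the right side has derivative at least $0.96$. The claim gives $1+\ln(r/K)\le K$, so (B) applies, and it also gives $c>1/d$.

Next, if $\alpha\le1-1/r_*$, use (A) with $r=r_*$. Since $\sqrt{1+2\alpha r}\le1+\alpha r$,
\[
c\ \ge\ \frac{r-1-\alpha r}{r\ln r}=\crand-\alpha\,\frac{r-1}{r\ln r}\ \ge\ \crand-\alpha .
\]
If $\alpha>1-1/r_*$, the first fraction is negative. Then $\crand-\alpha<0$ and there is nothing to prove.

Finally, for large $\alpha$ use (B) with $K=2\ln\alpha$. This gives $c=(1-o(1))/\ln\alpha$, while $c\le\crand\le1/\ln\alpha$ because $r_*>\alpha$.
\end{proof}

The row for $\MJ$ in Table~\ref{tab} uses (A) with $r=1.7,\,2.5,\,4$ and then (B) with $K=4,\,7$.

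\section{Speculators}

A bidder who expects to be bumped may overbid to collect a larger payment, even if his value is zero. In equilibrium, such speculation does not weaken the guarantees of $\MD$ and $\MJ$. We assume only that nobody underbids, which by (I2) is never useful.

\begin{theorem}\label{thm:spec}
Consider a $c$-robust mechanism. Let values $v$ and bids $w\ge v$ be jointly random, with finite means and independent of the seller's coins. Suppose that no bidder gains in expectation by switching to honest bidding. Then
\[
\Ex\sum_iv_i\lambda_i(w_i)\ \ge\ c\cdot\Ex\,\OPT[v].
\]
\end{theorem}
\begin{proof}
The left side is the expected revenue plus the bidders' expected utilities. By hypothesis, bidder $i$'s expected utility is at least $\Ex\,U_i(v_i)$. Now apply robustness.
\end{proof}

The theorem covers Nash, Bayes--Nash and coarse correlated equilibria without underbidding, whenever they exist. Constantin et al.\ assume less, namely that total utility is nonnegative. Their bound improves under that hypothesis too.

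\begin{proposition}\label{prop:weak}
If $w\ge v$ and the bidders' total utility in $\MD$ is nonnegative, then
$\sum_{j\in S}v_j\ge\frac{\cd}{1+\cd}\,\OPT[v]$.
\end{proposition}
\begin{proof}
Let $V=\sum_{j\in S}v_j$ and $W=\sum_{j\in S}s_j$. The hypothesis and Lemma~\ref{lem:swap} give $V\ge\REV[w]\ge(1-\frac\alpha{r-1})W=\cd\,rW$. Apply Lemma~\ref{lem:swap} again with the survivors' values replaced by zero. It gives $\OPT[v]\le V+rW\le V(1+1/\cd)$.
\end{proof}

The constant in~\cite[Theorem~2]{CFMP} is at most $c'/(1+c')$, where $c'=(1-\sqrt\alpha)^2<\cd$.

\section{Other Game-Theoretic Claims}

We now disprove three statements that one might hope for. The first is that some randomized mechanism matches $\crand$ in both objectives, as $\MD$ matches $\cd$.

\begin{theorem}\label{thm:gap}
For every $\alpha>0$ there is an $\eta>0$ such that no mechanism for one slot satisfying (I1) and (I2) has both efficiency ratio and revenue ratio $\crand-\eta$.
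\end{theorem}

The idea is as follows. When bids rise slowly, a mechanism with ratio near $\crand$ has no slack. Suppose one bid then jumps ahead by a small factor $1+\beta$. The jump gives the mechanism slack of order $\beta^2$. But efficiency forces it to accept this bidder with some probability, and (I2) forces it to leave him a utility of order $\beta^2$. The second constant is the larger one. The proof is in the Appendix.

The second hope is that (I2) and (I3) can be strengthened to truthfulness in expectation.

\begin{theorem}\label{thm:truth}
Let there be one slot, with values and bids in $[1,H]$. Consider a mechanism that is truthful in expectation and has $\EFF[w]\ge0$ for all $w$. If the expected bid of its survivor is always at least $c\,\VCG[w]$, then
\[
c\le\frac{2+1/\alpha}{1+\ln H}.
\]
Hence, with unbounded values, no truthful mechanism has a positive efficiency ratio, and no truthful, individually rational mechanism has a positive revenue ratio.
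\end{theorem}
\begin{proof}
By~\eqref{eq:ut}, truthfulness makes each $\lambda_i$ nondecreasing. Fix $\eps>0$ and an integer $N$, and let $z_k=H^{k/N}$. We build an input that starts with a bid of $1$ and continues in rounds $k=1,\dots,N$. In round $k$, append bids of $1$ until one more bid of $1$ would be accepted with probability at most $\eps$. Then append $z_k$ in its place. Each round ends: if $M$ bids are each accepted with probability above $\eps$, then $\EFF\le H-\alpha(M\eps-1)$, which is negative for large $M$.

Let $a_k$ and $x_k$ be the probabilities that the bid $z_k$ is accepted and that it survives the whole input. Had this bidder bid $1$, his net allocation would have been at least $-\alpha\eps$. By monotonicity, $(1+\alpha)x_k-\alpha a_k\ge-\alpha\eps$. Since $\sum_kx_k\le1$, we get
\[
\sum_ka_k\le1+1/\alpha+N\eps .
\]
If the input stops after $z_k$, the second highest bid is at least $z_{k-1}$. So
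\[
c\,H^{-1/N}z_k\le1+\sum_{j\le k}a_jz_j .
\]
Multiply this by $1/z_k-1/z_{k+1}$ for $k<N$, and by $1/z_N$ for $k=N$. Summing gives
\[
c\,H^{-1/N}\bigl(1+(N-1)(1-H^{-1/N})\bigr)\le\frac1{z_1}+\sum_ja_j\le2+1/\alpha+N\eps .
\]
Let $\eps\to0$ and then $N\to\infty$.

For the last statement, a positive efficiency ratio implies both hypotheses for every $H$. So does a positive revenue ratio together with (I1), by~\eqref{eq:eff}.
\end{proof}

For fixed $\alpha$ the bound is tight up to a constant. The standard random posted price $p$, with $\Pr[p\le t]=(1+\ln t)/(1+\ln H)$ on $[1,H]$, is truthful, never bumps, and earns $\OPT/(1+\ln H)$. So cancellations improve truthful mechanisms by at most a constant factor.

The third hope concerns choice sets, which we have taken to be public. It is conjectured in~\cite[Section~8]{CFMP} that a bidder who prefers surviving to being bumped does best to report his true choice set. This fails both for their mechanism and for $\MD$.

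\begin{example}
There are two slots $k$ and $l$. Bidder 1 bids $1$ on $\{k\}$. Bidder 2 has a very large value for $k$ only, and bids that value. Bidder 3 bids more than $r$ on $\{l\}$, where $r=1+\gamma$ in the notation of~\cite{CFMP}. If bidder 2 reports $\{k\}$, he must bump bidder 1 himself, and he pays $r$. If he reports $\{k,l\}$, he is accepted with any positive bid. Bidder 3 then bumps the lower of the first two bidders and takes $l$. So bidder 2 still receives $k$, but his survival weight is $1$ and he pays at most $1$.
\end{example}

\section{Concluding Remarks}

For deterministic mechanisms, the incentive properties (I1)--(I3) are free: the algorithmic optimum is attained for efficiency and revenue together. For randomized mechanisms they are free for efficiency alone, but not for both objectives. Full truthfulness rules out any constant ratio.

Several questions remain. We do not know the exact joint ratio of randomized mechanisms, or whether revenue alone can reach $\crand$. For $\alpha>2.5$ we have no revenue guarantee for $\ME$, and it would be good to attain $\crand$ there without a deficit. Finally, $\ME$ and $\MJ$ satisfy (I2) and (I3) only in expectation. We do not know whether efficiency ratio $\crand$ is attainable on all matroids when these properties must hold for every outcome of the coins.

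\begin{thebibliography}{10}

\bibitem{Ash}
B.~V. Ashwinkumar.
Buyback problem -- approximate matroid intersection with cancellation costs.
In {\em ICALP}, 2011. arXiv:1009.5037.

\bibitem{AK}
B.~V. Ashwinkumar and R.~Kleinberg.
Randomized online algorithms for the buyback problem.
In {\em WINE}, 2009. arXiv:0908.0043.

\bibitem{BHK}
M.~Babaioff, J.~D. Hartline, and R.~D. Kleinberg.
Selling ad campaigns: online algorithms with cancellations.
In {\em ACM EC}, 2009.

\bibitem{CFMP}
F.~Constantin, J.~Feldman, S.~Muthukrishnan, and M.~P\'al.
Online ad slotting with cancellations. arXiv:0805.1213, 2008.
Conference version: An online mechanism for ad slot reservations with cancellations, {\em SODA}, 2009. Numbering and constants quoted here are those of the arXiv version.

\bibitem{EFN}
F.~Ekbatani, Y.~Feng, and R.~Niazadeh.
Online resource allocation with cancellations. arXiv:2210.11570.

\bibitem{ENNV}
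F.~Ekbatani, R.~Niazadeh, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities with cancellation costs.
In {\em STOC}, 2024. arXiv:2404.00527.

\bibitem{LN}
R.~Lavi and N.~Nisan.
Competitive analysis of incentive compatible on-line auctions.
In {\em ACM EC}, 2000.

\bibitem{McGregor}
A.~McGregor.
Finding graph matchings in data streams.
In {\em APPROX-RANDOM}, 2005.

\bibitem{Myerson}
R.~B. Myerson.
Optimal auction design.
{\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{ST}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
In {\em STOC}, 2013.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:swap}}

\paragraph{Bumped bidders.} Each bumped bidder lies on exactly one chain in which a survivor $j$ bumped $e_1$, who had bumped $e_2$, and so on. The identity of $e_1$ does not depend on $j$'s bid, and $j$ needs a bid of at least $rw_{e_1}$ to be accepted. Hence $w_{e_k}\le s_jr^{-k}$. Summing over $k$ and over the chains proves the first inequality, on a grid or not.

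\paragraph{Circuits.} For each $g$, the span of the alive bidders who bid more than $g$ never shrinks. Indeed, a bidder who is bumped is spanned by the rest of his circuit, all of whom bid at least as much as he does.

Let $e\notin S$ have $w_e>0$. When $e$ is rejected or bumped, he is spanned by alive bidders who bid more than $w_e/r$. So this is also true at the end. Thus every survivor $j$ on the unique circuit in $S\cup\{e\}$ has $rw_j>w_e$.

Now replace the bid of one such $j$ by any bid $b$ with which he survives. By Lemma~\ref{lem:mono}, the set $S$ is unchanged, and so is the circuit. Hence $rb>w_e$, and so $rs_j\ge w_e$. On a grid, $rb>w_e$ implies $b\ge w_e$, and so $s_j\ge w_e$.

\paragraph{Counting by levels.} For $j\in S$, put $d_j=r\max(s_j,v_j)$ in the general case and $d_j=\max(s_j,v_j)$ on a grid. We must show that $\sum_jd_j\ge\BM(v,w)$. For $g>0$ let
\[
S_g=\{j\in S:d_j\ge g\},\qquad N_g=\{i:w_i\ge g\},
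\]
so that $\sum_jd_j=\int_0^\infty|S_g|\,dg$.

By the previous step, $S_g$ spans $N_g\setminus S$. It also contains every survivor with $v_j\ge g$. Hence $|S_g|\ge\rk\{i:v_i\ge g\}$, and integrating gives $\sum_jd_j\ge\OPT[v]$.

Let $C_g$ be the set of members of $N_g$ that are not spanned by the other members. A survivor $j\in N_g\setminus S_g$ belongs to $C_g$, since $S\setminus\{j\}$ spans $N_g\setminus\{j\}$ and $S$ is independent. So $S_g\cup C_g$ spans $N_g$, and $|S_g|\ge\rk N_g-|C_g|$. On the other hand, $O\cap N_g$ is a basis of $N_g$ and contains $C_g$. Every $i\in O$ with $\pi_i\ge g$ lies in $N_g\setminus C_g$, so there are at most $\rk N_g-|C_g|$ such bidders. Integrating gives $\sum_jd_j\ge\VCG[w]$.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Write $c=\crand$ and $r=r_*$, so that $cr=1+\alpha$ and $c\ln r=1-c$. Since $1<1/c<r$, we can fix $V_1\in(1/c,r)$. Then
\[
\kappa=\frac{1-1/V_1}{1-c}>1 .
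\]
Let $\beta>0$ be small, and put $V_0=1+\beta<V_1$, $\eta=\beta^3$ and $\bar c=c-2\eta>0$. Constants in $O(\cdot)$ depend only on $\alpha$ and $V_1$. Suppose that a mechanism satisfies (I1) and (I2) and has both ratios $c-\eta$.

\paragraph{A potential.} A {\em state} is a finite bid sequence together with a {\em scale} $V>0$ that is at least as large as every bid in it. The mechanism does not see the scale. Let $h$ be the bid of the alive bidder after the last arrival, or $0$ if there is none. Let $A$ be the expected sum of all accepted bids. Put
\[
P=(1+\alpha)\Ex[h]-\alpha A,\qquad Z=\Ex\max\bigl((1+\alpha)h,\,cV\bigr)-\alpha A .
\]
If the input stops here, $P$ is the effective efficiency before any bump at time $T$. So $Z\ge P\ge\EFF\ge0$.

Define $\psi(t)=0$ for $0\le t\le1/r$, and $\psi(t)=c\,(rt-1-\ln(rt))$ for $t\ge1/r$. This function is convex and nondecreasing, with $\psi(1)=\alpha$ and $t\psi'(t)=((1+\alpha)t-c)^+$. The potential of a state is
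\[
\Phi=\Ex\,\psi(h/V)-\alpha A/V .
\]
Since $P\ge0$, we have $\Phi\ge-(1+\alpha)$. Let $\Phi^*$ be the infimum of $\Phi$ over all states. The potential changes in three ways, where the first two are weighted by their probabilities.
\begin{itemize}
\item Bumping a bid $h$ lowers $\Phi$ by $\psi(h/V)$.
\item Accepting a bid $b\le V$ into the empty slot changes $\Phi$ by $\psi(b/V)-\alpha b/V$. This is at most $0$ by convexity.
\item Raising the scale changes $\Phi$ at the rate $d\Phi/d\ln V=c-Z/V$.
\end{itemize}

A {\em ramp} raises $V$ continuously. It appends two bids equal to $V$ at the start, and again whenever $\ln V$ has grown by $\eta$. If the input stops anywhere on a ramp, then by (I1) and the revenue ratio,
\begin{equation}\label{eq:ramp}
P\ge\EFF\ge\REV\ge(c-\eta)e^{-\eta}V\ge\bar cV .
\end{equation}

\paragraph{A state without slack.} Start from a state with $\Phi\le\Phi^*+\eta$, and run a ramp until $\ln V$ has grown by $1$. At some moment $Z\le(c+\eta)V$, since otherwise $\Phi$ would fall below $\Phi^*$. By~\eqref{eq:ramp}, $\Phi$ rises at rate at most $2\eta$ until then. Stop at that moment and choose the unit of money so that $V=1$. We have a state with
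\begin{equation}\label{eq:state}
\bar c\le P\le Z\le c+\eta,\qquad \Phi\le\Phi^*+3\eta .
\end{equation}

\paragraph{The test inputs.} For $b\in[1,V_0]$, continue from this state as follows. Raise the scale to $V_0$ without any bids. Let a {\em test bidder} bid $b$. Then run a ramp from $V_0$ to $V_1$. For different $b$, these inputs differ only in the test bidder's bid.

Let $X_b(V)=P-\bar cV\ge0$ at scale $V$ of this ramp. Let $L_b$ be the expected sum of $\psi(h/V)$ over all bumps from the test bidder's arrival to the end of the ramp.

Raising the scale from $1$ to $V_0$ adds at most $\int_1^{V_0}(cV-\bar c)V^{-2}\,dV\le c\beta^2/2+2\eta$ to $\Phi$. The arrivals remove at least $L_b$. On the ramp, $d\Phi/d\ln V\le2\eta-X_b(V)/V$. The final potential is at least $\Phi^*$, so
\begin{equation}\label{eq:slack}
L_b+\int_{V_0}^{V_1}X_b(V)\frac{dV}{V^2}\ \le\ \frac{c\beta^2}{2}+O(\beta^3)\qquad\text{for all }b\in[1,V_0].
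\end{equation}

\paragraph{The test bidder must be accepted.} Let $a_b$ be the probability that he is accepted. Let $h$ and $h'$ be the alive bids in the state~\eqref{eq:state} and just after his arrival. For every outcome of the coins,
\[
(1+\alpha)h'\le\max\bigl((1+\alpha)h,\,c\bigr)+\bigl((1+\alpha)b-c\bigr)\cdot\mathbf 1[\text{he is accepted}].
\]
Also, $A$ grows by $a_bb$. So just after his arrival, $P\le c+\eta+a_b(b-c)$. The input could stop there, so the efficiency ratio gives $P\ge(c-\eta)b$. Therefore
\begin{equation}\label{eq:acc}
a_b\ge\frac{c}{1-c}(b-1)-O(\beta^2).
\end{equation}

\paragraph{He is rarely bumped.} Let $\lambda(b,V)$ be his net allocation when the input stops at scale $V\in[V_0,V_1]$. Bumping him before time $T$ contributes at least $\psi(1/V_1)>0$ to the sum defining $L_b$. By~\eqref{eq:slack}, this happens with probability $O(\beta^2)$.

If he is bumped at time $T$ with probability $\xi$, then $\EFF\le P-(1+\alpha)b\xi$. By~\eqref{eq:ramp}, $(1+\alpha)\xi\le X_b(V)$. Hence $\lambda(b,V)\ge a_b-X_b(V)-O(\beta^2)$. Integrating, and using~\eqref{eq:slack} and~\eqref{eq:acc},
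\begin{equation}\label{eq:net}
\int_{V_0}^{V_1}\lambda(b,V)\frac{dV}{V^2}\ \ge\ a_b\Bigl(\frac1{V_0}-\frac1{V_1}\Bigr)-O(\beta^2)\ \ge\ \kappa c\,(b-1)-O(\beta^2).
\end{equation}

\paragraph{His utility exceeds the slack.} Let $U(b,V)$ be his expected utility when his value and bid are $b$ and the input stops at $V$. Put $b_k=1+k\beta/N$. By (I2) and~\eqref{eq:ut}, $U(b_{k+1},V)\ge U(b_k,V)+\frac\beta N\lambda(b_k,V)$. By (I1), $U(1,V)\ge0$. Moreover, \eqref{eq:eff}, (I1) and~\eqref{eq:ramp} give $X_{V_0}(V)\ge U(V_0,V)$. Thus
\[
X_{V_0}(V)\ \ge\ \frac\beta N\sum_{k=0}^{N-1}\lambda(b_k,V).
\]
Integrate against $dV/V^2$, apply~\eqref{eq:net}, and let $N\to\infty$:
\[
\int_{V_0}^{V_1}X_{V_0}(V)\frac{dV}{V^2}\ \ge\ \kappa\,\frac{c\beta^2}{2}-O(\beta^3).
\]
Since $\kappa>1$, this contradicts~\eqref{eq:slack} when $\beta$ is small enough.\qed

\end{document}
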